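\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\p{\partial}
\def\R{\mathbb R}
\def\e{\mathrm e}
\def\dif{\,\mathrm d}
\def\div{\mathop{\mathrm{div}}}
\def\<{\langle}
\def\>{\rangle}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cT{\mathcal T}
\def\cO{\mathcal O}
\def\sL{\mathscr L}
\def\sD{\mathscr D}
\def\sX{\mathscr X}
\allowdisplaybreaks

\begin{document}

\title[Heat kernel with critical divergence-free drifts]{Heat kernel of nonlocal operators with critical divergence-free drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\alpha\in(0,2)$ and $d\ge2$, we study in $\R^d$ the equation
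$$
\p_tu+\div(bu)=\cL_tu,
$$
where $\cL_t$ has a symmetric measurable kernel comparable to that of $\Delta^{\alpha/2}$, and $b$ is a divergence-free drift which may be unbounded or a distribution. We assume that the Lipschitz constant of $b$, mollified at scale $\eps$, has bounded integral over time intervals of length $\eps^\alpha$. This allows drifts of any size in the scale-invariant space $L^\infty_t\dot B^{1-\alpha}_{\infty,\infty}$, and in particular the $\mathrm{BMO}$ drifts of Caffarelli and Vasseur. We prove that the equation is well posed in $L^2$ and that its heat kernel obeys, for all times, sharp two-sided estimates centred on the mollified flow. We also obtain a scale-invariant a priori Harnack inequality, and a necessary and sufficient condition for a time-independent divergence-free drift to leave the stable bounds unchanged.
\end{abstract}

\maketitle

\section{Introduction}

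Let $\alpha\in(0,2)$ and $d\ge2$ be given. We are interested in the drift-diffusion equation
\begin{equation}\label{PDE}
\p_tu+\div(bu)=\cL_tu,\qquad \cL_tf(x):=\mathrm{p.v.}\!\int_{\R^d}(f(y)-f(x))K(t,x,y)\dif y,
\end{equation}
where $K$ is a Borel function on $\R\times\R^d\times\R^d$ such that, for some $\kappa_1\ge1$,
\begin{equation}\label{HK}
K(t,x,y)=K(t,y,x),\qquad \kappa_1^{-1}\le |x-y|^{d+\alpha}K(t,x,y)\le\kappa_1.\tag{{\bf H}$_K$}
\end{equation}
The drift $b(t,\cdot)$ is an $\R^d$-valued tempered distribution depending measurably on $t\in\R$. Let $f_\eps:=\rho_\eps*f=\e^{\eps^2\Delta}f$ denote Gaussian mollification in space, and let
$$
\lambda_\eps(t):=\|\nabla b_\eps(t,\cdot)\|_\infty
$$
be the Lipschitz constant of the mollified drift. We suppose that $t\mapsto b_1(t,0)$ is locally integrable and that, for some $\kappa_0>0$,
\begin{equation}\label{Hb}
\div b=0,\qquad \int_s^{s+\eps^\alpha}\lambda_\eps(t)\dif t\le\kappa_0\quad\text{for all }s\in\R,\ \eps>0.\tag{{\bf H}$_b$}
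\end{equation}
Equation \eqref{PDE} is the forward Kolmogorov equation of
$$
\sL_t:=\cL_t+b(t,\cdot)\cdot\nabla,
$$
and $\cL_t$ is understood through the form
$$
\cE_t(f,g):=\frac12\iint(f(x)-f(y))(g(x)-g(y))K(t,x,y)\dif x\dif y=-\<\cL_tf,g\>.
$$

Condition \eqref{Hb} is \emph{critical}. The natural scaling $b\mapsto R^{\alpha-1}b(R^\alpha t,Rx)$ does not change $\kappa_0$, so the drift does not become small at small scales. By H\"older's inequality, the bound in \eqref{Hb} holds as soon as
\begin{equation}\label{Lq}
[b(t)]_\beta:=\sup_{\eps>0}\eps^{1-\beta}\lambda_\eps(t)\in L^q(\R),\qquad \beta=1-\alpha+\frac\alpha q,\quad q\in[1,\infty].
\end{equation}
Here $[\,\cdot\,]_1$ is the Lipschitz seminorm, and for $\beta<1$, $[\,\cdot\,]_\beta$ is the seminorm of $\dot B^\beta_{\infty,\infty}$. The choice $q=\infty$ covers $L^\infty_t\dot C^{1-\alpha}$ when $\alpha<1$, a class larger than $L^\infty_t\mathrm{BMO}$ when $\alpha=1$, and distributions of regularity $1-\alpha$ when $\alpha>1$.

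\smallskip

For second order operators the critical theory is well developed. The bounds of Nash \cite{Na} and Aronson \cite{Ar} were extended by Osada \cite{Os} to divergence-free drifts with a bounded stream matrix, and by Qian and Xi \cite{QX} to $L^\infty_t\mathrm{BMO}^{-1}$. See \cite{SSSZ} for the Harnack inequality and \cite{FZ} for recent work on small time asymptotics.

For nonlocal operators with $b=0$ and time-independent $K$, Chen and Kumagai \cite{CK} proved that the heat kernel satisfies
\begin{equation}\label{stable}
p(s,x,t,y)\asymp_C\frac{t-s}{((t-s)^{1/\alpha}+|x-y|)^{d+\alpha}},
\end{equation}
where $\asymp_C$ says that the ratio of the two sides lies in $[C^{-1},C]$. For the fractional Laplacian, \eqref{stable} survives on bounded time intervals if one adds a Kato class drift \cite{BJ} or a drift of regularity above $(1-\alpha)/2$ \cite{Fi} when $\alpha>1$, or a bounded H\"older drift when $\alpha=1$ \cite{XZ}. When $\alpha<1$, or when $b$ is unbounded, the kernel has to be centred on a flow. After the work of Kulik \cite{Ku}, Menozzi and Zhang \cite{MZ} obtained sharp bounds for unbounded $\beta$-H\"older drifts with $\beta>(1-\alpha)^+$, centred on the flow of the drift mollified at the scale of the noise. These results on drifts are perturbative, and they do not extend to general critical drifts. Indeed, Kinzebulatov, Madou and Sem\"enov \cite{KMS} showed that for $\alpha\le1$ and $d\ge3$, a drift equal to $|x|^{-\alpha}x$ near the origin makes the heat kernel vanish there.

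Critical divergence-free drifts arise from the surface quasi-geostrophic (SQG) equation. H\"older continuity of solutions was proved by Caffarelli and Vasseur \cite{CV} for $\alpha=1$ and $b\in L^\infty_t\mathrm{BMO}$, and by Constantin and Wu \cite{CW} for $\alpha<1$ and $b\in L^\infty_tC^{1-\alpha}$. Below the critical regularity, continuity can be lost \cite{SVZ}. Maekawa and Miura \cite{MM1,MM2} constructed continuous fundamental solutions for drifts in critical Campanato classes and proved pointwise \emph{upper} bounds. For $\alpha>1$, Jakubowski \cite{Ja} obtained \eqref{stable} for certain critical divergence-free drifts given by functions. We also mention the potential estimates of \cite{NNSW}, and the Harnack estimates of Liao \cite{Li} under integrability conditions on the drift. To our knowledge, two-sided bounds have remained open in the settings of \cite{CV} and \cite{CW}, and no off-diagonal bound was available for distributions of regularity $1-\alpha$. We prove two-sided bounds in all these cases.

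\smallskip

The idea that we take from \cite{MZ} is to compare the dynamics, during a time $\eps^\alpha$, with the flow of $b_\eps$. One shows that the process stays in a tube of radius of order $\eps$ around this flow, and that it reaches distant points by a single jump. Under the assumptions of \cite{MZ}, the integral in \eqref{Hb} is $O(\eps^{\alpha+\beta-1})$ as $\eps\to0$. This has two uses there: the flow is bi-Lipschitz, and the parametrix series converges. For the first, it is enough that the integral be bounded, which is \eqref{Hb}. The second is lost, and so is the proof of the tube estimate by It\^o's formula, because $K$ is only measurable and $b-b_\eps$ need not be a function.

Let us explain what replaces them. We follow the entropy--moment method of Nash \cite{Na}, which Komatsu \cite{Ko} adapted to jump kernels. Take $\eps=1$, let $u$ be a probability density solving \eqref{PDE}, and consider a moment of $u$ about a trajectory of $b_1$. The part of $b$ living at a scale $\sigma<1$ has size $\sigma\lambda_\sigma$, and it acts only on the oscillation of $u$ at that scale. We measure oscillation by
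$$
N_\sigma(f):=\<f,f-f_\sigma\>,\qquad f\in L^2.
$$
The main contribution of $b-b_1$ to the moment is then
$$
\int_0^1\!\!\int_0^1\lambda_\sigma N_\sigma(\sqrt u)^{1/2}\dif t\dif\sigma
\le C\int_0^1\sigma^{-\alpha/2}\Big(\int_0^1\lambda_\sigma N_\sigma(\sqrt u)\dif t\Big)^{1/2}\dif\sigma .
$$
The factor $\sigma^{-\alpha/2}$ is integrable precisely because $\alpha<2$. If $\lambda_\sigma\le C\sigma^{-\alpha}$, then $\lambda_\sigma N_\sigma(\sqrt u)$ is bounded by the entropy production. Under \eqref{Hb} alone, $\lambda_\sigma$ may concentrate on very short time intervals, and such a pointwise bound is not available. Proposition \ref{cascade} shows that the time integral is still controlled. Its proof rests on an estimate of the flux of $L^2$ norm between scales, of the kind used for Onsager's conjecture in \cite{CET,CCFS}. The same estimate gives uniqueness. Once the tube estimate is known, it provides barriers, and the remaining bounds follow from the maximum principle.

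\smallskip

We now fix the objects appearing in the statements. For $\eps>0$, let $\theta^{(\eps)}_{s,t}(x)$ solve, forward and backward in time,
\begin{equation}\label{ODE}
\p_t\theta^{(\eps)}_{s,t}(x)=b_\eps(t,\theta^{(\eps)}_{s,t}(x)),\qquad\theta^{(\eps)}_{s,s}(x)=x,
\end{equation}
and put $\theta_{s,t}:=\theta^{(\eps)}_{s,t}$ with $\eps=|t-s|^{1/\alpha}$. For a function $u$ on $[s,T]\times\R^d$, set
$$
\bar\lambda_\eps(t):=\frac1\eps\int_0^\eps\Big(\frac\sigma\eps\Big)^{\alpha/2}\lambda_\sigma(t)\dif\sigma,\qquad
Z_\eps(u):=\int_s^T\bar\lambda_\eps(t)N_\eps(u(t))\dif t .
$$
A \emph{solution} of \eqref{PDE} on $[s,T]$ is a function $u\in C([s,T];L^2)\cap L^2(s,T;H^{\alpha/2})$ such that
\begin{equation}\label{noflux}
\lim_{\eps\to0}Z_\eps(u)=0
\end{equation}
and, for every $t\in[s,T]$ and every Schwartz function $\varphi$,
\begin{equation}\label{weak}
\<u(t)-u(s),\varphi\>+\int_s^t\cE_r(u,\varphi)\dif r=\lim_{\delta\to0}\int_s^t\<b_\delta,u\nabla\varphi\>\dif r.
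\end{equation}
Under \eqref{Lq}, condition \eqref{noflux} is automatic (Remark \ref{auto}), so these are the usual finite energy solutions.

We collect the parameters in $\Theta:=(d,\alpha,\kappa_0,\kappa_1)$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants depending on $\Theta$ only. Our main result is the following.

\begin{theorem}\label{Main}
Assume \eqref{HK} and \eqref{Hb}. For all $s<T$ and $f\in L^2$, equation \eqref{PDE} has exactly one solution on $[s,T]$ with $u(s)=f$. It is given by
$$
u(t,y)=\int_{\R^d}f(x)p(s,x,t,y)\dif x,
$$
where $p$ is continuous on $\{s<t\}$, satisfies the Chapman--Kolmogorov equation, and has integral one in $x$ and in $y$. In addition:
\begin{enumerate}[(i)]
\item {\bf (Two-sided estimate)} There is $C_1=C_1(\Theta)$ such that for all $s<t$ and $x,y\in\R^d$,
\begin{equation}\label{TW}
p(s,x,t,y)\asymp_{C_1}\frac{t-s}{((t-s)^{1/\alpha}+|\theta_{s,t}(x)-y|)^{d+\alpha}}.
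\end{equation}
\item {\bf (H\"older estimate)} There are $\mu\in(0,\alpha/2]$ and $C_2$, depending on $\Theta$, such that
\begin{equation}\label{Hol}
|p(s,x,t,y)-p(s,x',t,y')|\le C_2\frac{(|x-x'|+|y-y'|)^\mu}{(t-s)^{(d+\mu)/\alpha}}.
\end{equation}
\item {\bf (Energy equality)} For $s\le t_1\le t_2\le T$,
\begin{equation}\label{EE}
\|u(t_2)\|_2^2+2\int_{t_1}^{t_2}\cE_r(u,u)\dif r=\|u(t_1)\|_2^2.
\end{equation}
\end{enumerate}
\end{theorem}

The second result is an a priori estimate for local solutions. Let $w(x):=(1+|x|^2)^{-(d+\alpha)/2}$. We call the coefficients \emph{smooth} if $K=c|x-y|^{-d-\alpha}+k(t,x,y)$ for a constant $c>0$, the functions $b,k$ and their space derivatives are continuous, and
\begin{equation}\label{smooth}
\|\nabla^{j+1}b\|_\infty<\infty,\qquad|\nabla^j_{x,y}k(t,x,y)|\le C_jw(x-y),\qquad j\ge0.
\end{equation}
Consider the tube
$$
\cT^\eps_{s,t}(x,N):=\big\{(r,y):\ s\le r<t,\ |y-\theta^{(\eps)}_{s,r}(x)|<N\eps\big\}.
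$$
We say that $v$ is \emph{caloric} in this tube if it is nonnegative, bounded and continuous on $[s,t]\times\R^d$, and if in the tube it is of class $C^{1,2}$ and solves $\p_rv+\sL_rv=0$.

\begin{theorem}[Harnack inequality]\label{Harnack}
There are $N_0$ and $C_3$, depending only on $\Theta$, with the following property. If smooth coefficients satisfy \eqref{HK} and \eqref{Hb}, and $v$ is caloric in $\cT^\eps_{s,s+2\eps^\alpha}(x,N_0)$, then
$$
v(r_2,x_2)\le C_3\,v(r_1,x_1)
$$
for all $(r_1,x_1),(r_2,x_2)\in\cT^\eps_{s,s+\eps^\alpha}(x,1)$ with $r_1\le r_2$.
\end{theorem}

If the bound in \eqref{Hb} holds only for intervals inside $[0,T]$, we set $b=0$ outside $[0,T]$. Since $\lambda_\eps$ is nonincreasing in $\eps$, \eqref{Hb} then holds with the same constant. With this convention we have a converse to Theorem \ref{Main}.

\begin{theorem}[Characterization of the stable bounds]\label{Converse}
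Assume \eqref{HK}. Let $T>0$, and let $b$ be time-independent and divergence-free with $\sup_{\eps^\alpha\le T}\eps^\alpha\lambda_\eps<\infty$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\|b_\eps\|_\infty\le C_a\eps^{1-\alpha}$ whenever $\eps^\alpha\le T$;
\item \eqref{stable} holds with a constant $C_b$ for $0\le s<t\le T$;
\item $p(0,x,t,y)\le C_c\,t|x-y|^{-d-\alpha}$ for $0<t\le T$.
\end{enumerate}
Each of $C_a,C_b,C_c$ can be bounded in terms of any other one and of $d,\alpha,\kappa_1$ alone.
\end{theorem}

\begin{remark}
Let $b$ be any time-independent divergence-free distribution whose mollifications are bounded. By Theorem \ref{Converse}, the kernels associated with $b_\delta$ satisfy \eqref{stable} on $[0,T]$ uniformly in $\delta$ if and only if $b$ satisfies (a). This means $b\in B^{1-\alpha}_{\infty,\infty}$ for $\alpha>1$, $b\in L^\infty$ for $\alpha=1$, and $b=0$ for $\alpha<1$. Thus the Besov class is exactly the right one for $\alpha>1$, and the flow cannot be removed from \eqref{TW} for $\alpha\le1$.
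\end{remark}

\begin{remark}
The analogue of Theorem \ref{Main} for the Laplacian is false. The shear flows $\sum_{j=1}^n2^j\cos(2^jx_1)e_2$ are bounded in $\dot B^{-1}_{\infty,\infty}$. However, if the first coordinate starts uniformly on $[0,2\pi]$, the displacement they produce in unit time has second moment
$\sum_{j\le n}4^j\int_0^1\int_0^t\e^{-4^j(t-r)}\dif r\dif t$, which is of order $n$.
\end{remark}

\begin{remark}
Let $d=2$, and let $\vartheta\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^{1/2})$ solve the critical SQG equation with $0\le\vartheta\le M$. Its velocity $b=\nabla^\perp(-\Delta)^{-1/2}\vartheta$ is bounded in $\mathrm{BMO}$ by $CM$. Hence
$$
\vartheta(t,y)\asymp_{C(M)}\int_{\R^2}\frac{t\,\vartheta(0,x)}{(t+|\theta_{0,t}(x)-y|)^3}\dif x,\qquad t>0.
$$
Since $\|b_\eps\|_\infty\le C\eps^{-1}\|\vartheta(0)\|_2$, it follows that $\vartheta(t)\asymp_{C(M)}\e^{-t\sqrt{-\Delta}}\vartheta(0)$ pointwise for all $t\ge\|\vartheta(0)\|_2$.
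\end{remark}

Section \ref{S2} contains the properties of the flow and the flux estimates. In Section \ref{S3} we prove the tube estimate for smooth coefficients. Section \ref{S4} derives from it Theorem \ref{Harnack} and the bounds \eqref{TW}, \eqref{Hol}, still for smooth coefficients. We remove the smoothness in Section \ref{S5} and prove Theorem \ref{Converse} in Section \ref{S6}.

\section{Preliminaries}\label{S2}

We assume \eqref{HK} and \eqref{Hb} from now on. We fix a smooth radial function $\chi$ with $\mathbf 1_{B_{1/2}}\le\chi\le\mathbf 1_{B_1}$. The assumptions, the value of $\Theta$ and the class of smooth coefficients are invariant under translations, under the scaling
$$
(b,K)\mapsto\big(R^{\alpha-1}b(R^\alpha t,Rx),\ R^{d+\alpha}K(R^\alpha t,Rx,Ry)\big),
$$
and under the time reversal $(b,K)\mapsto(-b(-t,x),K(-t,x,y))$. The last map exchanges \eqref{PDE} with the backward equation $\p_rv+\sL_rv=0$.

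\subsection{ODE flow}
If $\eps\le\eps'$, then $b_{\eps'}$ is a Gaussian average of $b_\eps$ at a scale at most $\eps'$. Therefore
\begin{equation}\label{b1}
\lambda_{\eps'}\le\lambda_\eps,\qquad\|b_\eps-b_{\eps'}\|_\infty\lesssim\eps'\lambda_\eps,\qquad\lambda_\eps\le2\bar\lambda_\eps .
\end{equation}
Covering an interval $I$ by intervals of length $\eps^\alpha$, and using $\alpha<2$ for the second bound, we get
\begin{equation}\label{b2}
\int_I\lambda_\eps\dif t\le\kappa_0(1+|I|\eps^{-\alpha}),\qquad\int_I\bar\lambda_\eps\dif t\lesssim1+|I|\eps^{-\alpha}.
\end{equation}
In particular \eqref{ODE} defines a global flow for each $\eps$. The next lemma is the scale-invariant form of \cite[Lemma 2.1]{MZ}.

\begin{lemma}\label{flow}
(i) If $|t-s|\le\eps^\alpha$, then $\theta^{(\eps)}_{s,t}$ and its inverse $\theta^{(\eps)}_{t,s}$ are $\e^{\kappa_0}$-Lipschitz. In particular $|\theta_{s,t}(x)-y|\asymp|x-\theta_{t,s}(y)|$.

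(ii) If $\eps\le\eps'$ and $|t-s|\le2\eps^\alpha$, then
$|\theta^{(\eps)}_{s,t}(x)-\theta^{(\eps')}_{s,t}(x')|\lesssim|x-x'|+\eps'$.
\end{lemma}

\begin{proof}
Part (i) is Gronwall's inequality. In (ii), by \eqref{b1} the distance $D$ between the two trajectories satisfies $|D'|\le\lambda_\eps(D+C\eps')$, and $\lambda_\eps$ has integral at most $2\kappa_0$ between $s$ and $t$.
\end{proof}

\subsection{Product estimate}
With the unitary Fourier transform,
\begin{equation}\label{N1}
N_\eps(f)=\frac12\int\rho_\eps(z)\|f(\cdot+z)-f\|_2^2\dif z=\int(1-\e^{-\eps^2|\xi|^2})|\hat f(\xi)|^2\dif\xi .
\end{equation}
Thus $N_\eps(f)$ increases with $\eps$. The multiplier in \eqref{N1} is comparable to $1\wedge\eps^2|\xi|^2$, and $\cE_t(f,f)\asymp\|f\|^2_{\dot H^{\alpha/2}}$. Hence
\begin{gather}
N_\eps(f)\le\|f\|_2^2\wedge\eps^2\|\nabla f\|_2^2,\qquad N_\eps(f)\lesssim\eps^\alpha\cE_t(f,f),\label{N2}\\
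\|f(\cdot+z)-f\|_2\lesssim(1+|z|/\eps)N_\eps(f)^{1/2},\label{N3}
\end{gather}
and, for all $\sigma>0$,
\begin{equation}\label{N4}
\|f-f_\eps\|_2^2+\|\eps\nabla f_\eps\|_2^2\lesssim N_\eps(f),\qquad
N_\sigma(f-f_\eps)+N_\sigma(\eps\nabla f_\eps)\lesssim N_\sigma(f).
\end{equation}

\begin{remark}\label{auto}
Suppose \eqref{Lq} holds, and let $q'$ be conjugate to $q$. Since $\beta>-\alpha/2$, we have $\bar\lambda_\eps\lesssim[b]_\beta\,\eps^{-\alpha/q'}$. For $u\in L^\infty_tL^2\cap L^2_tH^{\alpha/2}$, \eqref{N1} shows that $\eps^{-\alpha/q'}N_\eps(u(t))\to0$ for almost every $t$. This quantity is bounded by $\|u(t)\|_2^{2/q}\|u(t)\|_{\dot H^{\alpha/2}}^{2/q'}$, which belongs to $L^{q'}_t$. So \eqref{noflux} follows by dominated convergence.
\end{remark}

\begin{lemma}\label{product}
For $f\in L^2$, $G\in L^2(\R^d;\R^d)$, $0<\delta<\eps$ and almost every $t$,
$$
|\<b_\delta-b_\eps,fG\>|\lesssim\int_0^\eps\lambda_\sigma\Big(N_\sigma(f)^{1/2}\|G\|_2+\|f\|_2N_\sigma(G)^{1/2}\Big)\dif\sigma .
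$$
\end{lemma}

\begin{proof}
The substitution $\tau=2\sigma^2$ gives
$$
b_\eps-b_\delta=\int_{\delta^2}^{\eps^2}\Delta\e^{\tau\Delta}b\dif\tau=4\sum_i\int_{\delta/\sqrt2}^{\eps/\sqrt2}\sigma\,\p_i\rho_\sigma*\p_ib_\sigma\dif\sigma .
$$
With $h:=fG\in L^1$, we deduce that $|\<b_\delta-b_\eps,h\>|\lesssim\int_0^\eps\lambda_\sigma\,\sigma\|\nabla h_\sigma\|_1\dif\sigma$. As $\nabla\rho_\sigma$ has mean zero,
$$
\|\nabla h_\sigma\|_1\le\int|\nabla\rho_\sigma(z)|\Big(\|f(\cdot+z)-f\|_2\|G\|_2+\|f\|_2\|G(\cdot+z)-G\|_2\Big)\dif z .
$$
It remains to apply \eqref{N3}.
\end{proof}

Given $s<T$, let $\sX$ be the space of $f\in C([s,T];L^2)$ for which
$$
\|f\|_\sX:=\sup_t\|f(t)\|_2+\sup_{\eps>0}Z_\eps(f)^{1/2}<\infty .
$$
By \eqref{noflux} and \eqref{b2}, solutions belong to $\sX$. For $f\in\sX$ and $\sigma\le1$, the Cauchy--Schwarz inequality, \eqref{b1} and \eqref{b2} give
$$
\int_s^T\lambda_\sigma\big(N_\sigma(f)^{1/2}+\sigma\|f\|_2\big)\dif t\le C\sigma^{-\alpha/2}\|f\|_\sX,\qquad C=C(\Theta,T-s).
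$$
We apply Lemma \ref{product} with $G=\nabla\varphi$. It shows that for almost every $t$ the limit
$\<R^\delta(t),\varphi\>:=\lim_{\delta'\to0}\<b_{\delta'}-b_\delta,f\nabla\varphi\>$
exists for all $\varphi\in H^2$, that the convergence is dominated in $t$, and that
\begin{equation}\label{Rdelta}
\int_s^T\|R^\delta(t)\|_{H^{-2}}\dif t\le C\delta^{1-\alpha/2}\|f\|_\sX,\qquad\delta\le1 .
\end{equation}
Thus $\div(bf):=\div(b_\delta f)-R^\delta$ is well defined and independent of $\delta$. In particular the limit in \eqref{weak} exists.

\subsection{Flux estimates}
In this subsection $f\in\sX$ satisfies
\begin{equation}\label{transp}
\p_tf+\div(bf)=F\in L^1(s,T;H^{-2})
\end{equation}
when tested against Schwartz functions of $x$. We write $N_\eps=N_\eps(f(t))$, $Z_\eps=Z_\eps(f)$ and $Z^*_\eps:=\sup_{\sigma\le\eps}Z_\sigma$.

\begin{lemma}\label{flux}
There is $C_0=C_0(\Theta)\ge1$ such that for all $\eps>0$, $\eta\in(0,1]$ and $s\le t_1<t_2\le T$,
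$$
\Big|\big[\<f,f_\eps\>\big]_{t_1}^{t_2}-2\int_{t_1}^{t_2}\<F,f_\eps\>\dif t\Big|
\le C_0\int_{t_1}^{t_2}\Big((\lambda_{\eta\eps}+\bar\lambda_\eps)N_\eps+G_{\eps,\eta}\Big)\dif t,
$$
where $G_{\eps,\eta}\ge0$ satisfies $\int_s^TG_{\eps,\eta}\dif t\lesssim\eta^{1-\alpha/2}Z_\eps^*$.
\end{lemma}

\begin{proof}
For a Lipschitz divergence-free field $c$ and $f\in L^2$, let
$$
\Pi[c](f):=\iint(c(x)-c(y))\cdot\nabla\rho_\eps(x-y)f(x)f(y)\dif x\dif y .
$$

{\it (Step 1).} The kernel of $\Pi[c]$ is symmetric. Its integral in $y$ vanishes because $\div c=0$. We may therefore replace $f(x)f(y)$ by $-\frac12(f(x)-f(y))^2$, and \eqref{N3} gives
$$
|\Pi[c](f)|\lesssim\|\nabla c\|_\infty N_\eps(f).
$$
If $c$ is also bounded, then $\Pi[c](f)=2\<c,f\nabla f_\eps\>=2\<c,(f-f_\eps)\nabla f_\eps\>$. We use the first fact for $c=b_\eps$ and the second for $c=b_\delta-b_\eps$. By Lemma \ref{product} and \eqref{N4}, for all $\delta<\eps$,
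$$
|\Pi[b_\delta](f)|\lesssim\lambda_\eps N_\eps+\frac1\eps\int_0^\eps\lambda_\sigma\sqrt{N_\sigma N_\eps}\dif\sigma .
$$
For $\sigma\ge\eta\eps$ the integrand is at most $\lambda_{\eta\eps}N_\eps$. For $\sigma<\eta\eps$ we use
$\sqrt{N_\sigma N_\eps}\le(\sigma/\eps)^{\alpha/2}N_\eps+(\eps/\sigma)^{\alpha/2}N_\sigma$. This yields
\begin{equation}\label{Pi}
|\Pi[b_\delta](f)|\lesssim(\lambda_{\eta\eps}+\bar\lambda_\eps)N_\eps+G_{\eps,\eta},\qquad
G_{\eps,\eta}:=\frac1\eps\int_0^{\eta\eps}\Big(\frac\eps\sigma\Big)^{\alpha/2}\lambda_\sigma N_\sigma\dif\sigma .
\end{equation}
The bound on $\int G_{\eps,\eta}\dif t$ follows from $\lambda_\sigma\le2\bar\lambda_\sigma$.

{\it (Step 2).} Let $\eps'=\eps/\sqrt2$ and $v=f_{\eps'}$, so that $\|v\|_2^2=\<f,f_\eps\>$. Mollifying \eqref{transp} as in \cite{DL}, we obtain
$$
\p_tv+b_\delta\cdot\nabla v=(F+R^\delta)_{\eps'}+\mathcal Cf,\qquad
\mathcal Cf(x):=\int(b_\delta(x)-b_\delta(y))\cdot\nabla\rho_{\eps'}(x-y)f(y)\dif y .
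$$
Here $\|\mathcal Cf\|_2\lesssim\lambda_\delta\|f\|_2$, so the right-hand side lies in $L^1_tL^2$. For a Schwartz function $f$, both $2\<\mathcal Cf,f_{\eps'}\>$ and $\Pi[b_\delta](f)$ equal $2\<b_\delta,f\nabla f_\eps\>$. By continuity they agree on $L^2$.

Multiply the equation by $2v\chi(\cdot/R)$ and let $R\to\infty$. The transport term disappears, since $b_\delta$ is divergence-free and has linear growth. We get
$$
\big[\<f,f_\eps\>\big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big(2\<F+R^\delta,f_\eps\>+\Pi[b_\delta](f)\Big)\dif t .
$$
Now let $\delta\to0$ and use \eqref{Rdelta} and \eqref{Pi}.
\end{proof}

The next estimate is what allows $\lambda_\eps$ to be merely integrable in time and $\kappa_0$ to be large.

\begin{proposition}\label{cascade}
Let $\eps>0$. Suppose that for some integrable $e_\eps\ge0$ and all $s\le t_1<t_2\le T$,
\begin{equation}\label{ee}
\big[\|f\|_2^2\big]_{t_1}^{t_2}-2\int_{t_1}^{t_2}\<F,f_\eps\>\dif t\le\int_{t_1}^{t_2}e_\eps\dif t .
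\end{equation}
Then, with $C=C(\Theta)$ independent of $T-s$,
\begin{equation}\label{casc}
Z_\eps\le C\Big(N_\eps(f(s))+\int_s^T\big(e_\eps+\eps^{-\alpha}N_\eps\big)\dif t\Big)+\frac12Z_\eps^* .
\end{equation}
\end{proposition}

\begin{proof}
Let $a:=C_0(\lambda_{\eta\eps}+\bar\lambda_\eps)$, with $\eta$ to be chosen. By \eqref{b2} there is $A=A(\Theta)$, independent of $\eta$, such that for every interval $I$,
\begin{equation}\label{aI}
\int_Ia\dif t\le A+\frac m2|I|,\qquad m:=2A(\eta\eps)^{-\alpha}.
\end{equation}
By Lemma \ref{flux} and \eqref{ee}, the continuous function $N_\eps=\|f\|_2^2-\<f,f_\eps\>$ satisfies, in the sense of distributions,
$$
N_\eps'\le(a-m)N_\eps+S,\qquad S:=e_\eps+C_0G_{\eps,\eta}+mN_\eps .
$$
Gronwall's inequality and \eqref{aI} give
$$
N_\eps(t)\le\e^A\Big(\e^{-m(t-s)/2}N_\eps(s)+\int_s^t\e^{-m(t-r)/2}S(r)\dif r\Big).
$$
Cutting $[r,\infty)$ into intervals of length $1/m$, we also get from \eqref{aI}
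$$
\int_r^\infty a(t)\e^{-m(t-r)/2}\dif t\le3(A+1).
$$
Therefore
$$
Z_\eps\le\int_s^TaN_\eps\dif t\le3(A+1)\e^A\Big(N_\eps(s)+\int_s^TS\dif t\Big).
$$
The prefactor does not depend on $\eta$. We can thus fix $\eta=\eta(\Theta)$ so small that $G_{\eps,\eta}$ contributes at most $\frac12Z^*_\eps$.
\end{proof}

\section{Tube estimate for operators with smooth coefficients}\label{S3}

In this section and the next, the coefficients are smooth. Constants denoted by $C'$ may depend on the coefficients, the data and the time interval. They serve only to justify computations. We put
$$
\nu:=\alpha/4,\qquad\Phi(x):=(1+|x|^2)^{\nu/2},
$$
and we let $\sD$ be the set of $f\in\bigcap_jH^j$ such that $f/w$ is bounded. We first record some standard facts.

\begin{lemma}\label{basic}
For $f\in\sD$, equation \eqref{PDE} has a unique classical solution $U_{s,t}f$, $t\ge s$, which starts from $f$ and is continuous in every $H^j$. Likewise, $\p_sv+\sL_sv=0$ has a unique such solution $P_{s,t}f$, $s\le t$, which ends at $f$. Both depend continuously on $(s,t,f)$ in every $H^j$. Moreover:
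\begin{enumerate}[(i)]
\item $U_{s,t}$ and $P_{s,t}$ preserve $\sD$ and are given by Markov kernels $U_{s,t}(y,\mathrm dx)$ and $P_{s,t}(x,\mathrm dy)$. If $f\asymp_{C'}w$, then $U_{s,t}f\asymp_{C'}w$ on bounded time intervals.
\item $U_{s,t}$ and $P_{s,t}$ are adjoint and preserve integrals, and $u=U_{s,\cdot}f$ satisfies \eqref{EE}.
\item $\|U_{s,t}f\|_\infty+\|P_{s,t}f\|_\infty\lesssim(t-s)^{-d/\alpha}\|f\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By time reversal it suffices to treat $U$. We have $\cL_t=-c'(-\Delta)^{\alpha/2}+B_t$, where $c'>0$ and $B_t$ is bounded on every $H^j$. Replace the multiplier $|\xi|^\alpha$ by $|\xi|^\alpha\wedge n$ and solve by Picard iteration along the flow of $b$. The energy method gives $\frac{\mathrm d}{\mathrm dt}\|u\|_{H^j}\le C'_j\|u\|_{H^j}$ uniformly in $n$. Applied to differences, it shows that these solutions converge in every $H^j$, locally uniformly in $(s,t)$.The maximum principle gives uniqueness and shows that $U_{s,t}$ is sub-Markovian. Moreover $|\cL_t\psi|+|b\cdot\nabla\psi|\le C'\psi$ for $\psi=w$ and $\psi=\Phi$. Comparison with multiples of $\e^{\pm C't}w$ gives the bounds in (i). Comparison with $\e^{C't}\Phi$ gives $1-U_{s,t}[\chi(\cdot/R)]\le C'R^{-\nu}\Phi$, so the kernels have mass one.

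Interpolating on unit balls between $|u|\le C'w$ and the bounds in $C^j_b$, we find that for every $j\ge0$ and every small $\eta>0$,
\begin{equation}\label{decay}
|\nabla^ju|+|\cL_tu|\le C'w^{1-\eta}.
\end{equation}
If $\Psi$ is $C^1$, and both $\Psi$ and $(\p_t+b\cdot\nabla)\Psi$ are dominated by an integrable function of $x$, then the cut-off argument of Lemma \ref{flux} gives
\begin{equation}\label{mat}
\frac{\mathrm d}{\mathrm dt}\int\Psi\dif x=\int(\p_t+b\cdot\nabla)\Psi\dif x .
\end{equation}
Taking for $\Psi$ the functions $u$, $u^2$ and the product of $u$ with a backward solution, we obtain (ii).

Finally, we combine \eqref{EE} with the Nash inequality $\|u\|_2^{2+2\alpha/d}\lesssim\cE_t(u,u)\|u\|_1^{2\alpha/d}$ and with $\|u(t)\|_1\le\|f\|_1$. This gives $\|U_{s,t}\|_{1\to2}\lesssim(t-s)^{-d/(2\alpha)}$. The same holds for the adjoint $P_{s,t}$, and (iii) follows by splitting $[s,t]$ at its midpoint.
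\end{proof}

The following is the counterpart of the tube estimate \cite[Lemma 2.5]{MZ}.

\begin{theorem}\label{tube}
If $0<t-s\le\eps^\alpha$, then for all $x,y\in\R^d$,
$$
\int|z-\theta^{(\eps)}_{s,t}(x)|^\nu P_{s,t}(x,\mathrm dz)+\int|z-\theta^{(\eps)}_{t,s}(y)|^\nu U_{s,t}(y,\mathrm dz)\lesssim\eps^\nu .
$$
\end{theorem}

\begin{proof}
By time reversal we only need to bound the first term. By Lemma \ref{flow}(ii) we may take $\eps^\alpha=t-s$, and by scaling $s=0$ and $t=\eps=1$.

Let $u_0$ be the probability density proportional to $w((\cdot-x)/\delta)$, where $\delta\le1$. For $r\in[0,1]$ set
$$
u(r):=U_{0,r}u_0,\quad f:=\sqrt u,\quad\Phi^r:=\Phi(\cdot-\theta^{(1)}_{0,r}(x)),\quad M(r):=\int\Phi^ru(r)\dif y .
$$
Then $\|f\|_2=1$, $1\le M(r)<\infty$ and $M(0)\lesssim1$. It is enough to show that $M(1)\lesssim1$. Indeed, for $g\in C_c^\infty$ with $0\le g\le\Phi^1$ we then have $P_{0,1}g(x)=\lim_{\delta\to0}\<u(1),g\>\lesssim1$.

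We have $u\asymp_{C'}w$. By \eqref{decay}, the functions $f,\nabla f,\nabla^2f$ and $\cL_ru/f$ are dominated by a fixed function in $L^2$, and \eqref{mat} applies to $u\log u$ and $u\Phi^r$. The identity $\<\cL_ru,\psi\>=-\cE_r(u,\psi)$ holds for $\psi=\log u$ and $\psi=\Phi^r$, as one sees by removing a neighbourhood of the diagonal and passing to the limit.

{\it (Step 1).} The entropy $Q:=-\int u\log u$ satisfies $Q'=\cE_r(u,\log u)\ge4\cE_r(f,f)$. Lemma \ref{basic}(iii) gives $-Q(\tau)\le C+\frac d\alpha|\log\tau|$ for $\tau\in(0,1]$. Jensen's inequality gives $Q(1)\le M(1)+\log\int\e^{-\Phi}$. Hence
\begin{equation}\label{Dtau}
D(\tau):=\int_\tau^1\cE_r(f,f)\dif r\lesssim M(1)+|\log\tau| .
\end{equation}

{\it (Step 2).} The function $f$ solves \eqref{transp} with $F=\cL_ru/(2f)$. It belongs to $\sX$ because $\nabla b$ is bounded. From $u(z)-u(y)\ge2f(y)(f(z)-f(y))$ we get $F\ge\cL_rf$. Since $f_\sigma\ge0$,
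$$
-2\<F,f_\sigma\>\le2\cE_r(f,f_\sigma)\lesssim\cE_r(f,f),\qquad\sigma>0 .
$$
As $\|f\|_2$ is constant, \eqref{ee} holds with $e_\sigma=C\cE_r(f,f)$. We apply Proposition \ref{cascade} on $[\tau,1]$, use \eqref{N2}, take the supremum over $\sigma$ and absorb the last term of \eqref{casc}. The result is
\begin{equation}\label{Ztau}
\sup_{\sigma>0}\int_\tau^1\lambda_\sigma N_\sigma(f)\dif r\lesssim1+D(\tau)\lesssim M(1)+|\log\tau| .
\end{equation}

{\it (Step 3).} By \eqref{mat},
$$
M'=\int u\,\big(b_1-b_1(r,\theta^{(1)}_{0,r}(x))\big)\cdot\nabla\Phi^r\dif y-\cE_r(u,\Phi^r)+\<b-b_1,u\nabla\Phi^r\>=:I_1+I_2+I_3 .
$$
Since $|z||\nabla\Phi(z)|\le\Phi(z)$, we have $I_1\le\lambda_1M$.

To bound $I_2$, we write $u(y)-u(z)=(f(y)-f(z))(f(y)+f(z))$ and use
$$
|\Phi(y)-\Phi(z)|\le|y-z|\wedge|y-z|^\nu .
$$
As $2\nu<\alpha<2$, the Cauchy--Schwarz inequality gives $|I_2|\lesssim\cE_r(f,f)^{1/2}$. Splitting $[0,1]$ dyadically and using \eqref{Dtau},
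$$
\int_0^1|I_2|\dif r\lesssim\sum_{j\ge1}2^{-j/2}D(2^{-j})^{1/2}\lesssim M(1)^{1/2}.
$$

To bound $I_3$, we use Lemma \ref{product} with $G=f\nabla\Phi^r$ and let the smaller scale tend to zero. Since $\nabla\Phi$ is bounded and Lipschitz, \eqref{N1} gives $N_\sigma(G)^{1/2}\lesssim N_\sigma(f)^{1/2}+\sigma$. Thus
$$
|I_3|\lesssim\int_0^1\lambda_\sigma\big(N_\sigma(f)^{1/2}+\sigma\big)\dif\sigma .
$$
For each $\sigma$ we split the time integral at $\sigma^\alpha$. On $[0,\sigma^\alpha]$ we use $N_\sigma(f)\le1$ and \eqref{Hb}. On $[\sigma^\alpha,1]$ we use the Cauchy--Schwarz inequality, \eqref{b2} and \eqref{Ztau}. We find
$$
\int_0^1|I_3|\dif r\lesssim\int_0^1\Big(1+\sigma^{1-\alpha}+\sigma^{-\alpha/2}\big(M(1)+|\log\sigma|\big)^{1/2}\Big)\dif\sigma\lesssim M(1)^{1/2}.
$$
Gronwall's inequality now gives $M(1)\lesssim1+M(1)^{1/2}$, that is, $M(1)\lesssim1$.
\end{proof}

We shall use this estimate through barriers. Put $\eta_0:=2^{-d-\alpha-2}$.

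\begin{corollary}\label{barrier}
The following holds for all $L\ge L_0(\Theta)\ge1$. Let $r_0<r'\le r_0+\delta^\alpha$, $\xi(r):=\theta^{(\delta)}_{r_0,r}(x_0)$, and
$$
h_{r'}(r,y):=P_{r,r'}\Big[\chi\Big(\frac{\cdot-\xi(r')}{\ell\delta}\Big)\Big](y),\qquad \ell:=\frac L{2\e^{\kappa_0}},\quad r\in[r_0,r'] .
$$
Then $0\le h_{r'}\le1$, $h_{r'}(r,\xi(r))\ge1-\eta_0$, and $h_{r'}(r,y)\le\eta_0$ whenever $|y-\xi(r)|\ge L\delta$.
\end{corollary}

\begin{proof}
If $|y-\xi(r)|\ge L\delta$, then $|\theta^{(\delta)}_{r,r'}(y)-\xi(r')|\ge2\ell\delta$ by Lemma \ref{flow}(i). By Theorem \ref{tube} and Markov's inequality, both $h_{r'}(r,y)$ and $1-h_{r'}(r,\xi(r))$ are therefore at most $C\ell^{-\nu}$.
\end{proof}

We fix $L=L(\Theta)$ for which the corollary also holds with $2\kappa_1$ in place of $\kappa_1$.

\section{A priori Harnack and heat kernel estimates}\label{S4}

\subsection{Mean value inequalities}
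For a kernel $J$ with $0\le J\le K$ and $\int J(r,y,z)\dif z<\infty$, we write $J_rW(y):=\int J(r,y,z)W(z)\dif z$.

\begin{lemma}\label{maxp}
Let $R>0$ and $R'\in(0,\infty]$, and suppose that $J=K$ for $|y-z|>R'$. Let $\xi$ be a continuous path and $\cO:=\{r_0\le r<r',\ |y-\xi(r)|<R\}$. Let $W$ be bounded and continuous on $[r_0,r']\times\R^d$ and of class $C^{1,2}$ in $\cO$. Suppose that
\begin{itemize}
\item $(\p_r+\sL_r-J_r)W\ge0$ in $\cO$;
\item $W\le0$ on $\{r=r',\ |y-\xi(r')|\le R\}$ and on $\{R\le|y-\xi(r)|\le R+R'\}$.
\end{itemize}
Then $W\le0$ in $\cO$.
\end{lemma}

\begin{proof}
Otherwise, for small $\tau>0$, the function $W-\tau(r'-r)$ has a positive maximum over $\overline\cO$, attained at some $(r,y)\in\cO$. At that point $\p_rW\le-\tau$, $\nabla W=0$, and
$$
(\cL_r-J_r)W=\mathrm{p.v.}\!\int(W(r,z)-W(r,y))(K-J)\dif z-W(r,y)\int J\dif z\le0 .
$$
This contradicts the differential inequality.
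\end{proof}

The right-hand side of \eqref{Iv} below contains the $L^1$-in-time tail used by Kassmann and Weidner \cite{KW} for $b=0$.

\begin{theorem}\label{mean}
There is $N=N(\Theta)$ with the following property. Let $0<t-s\le\eps^\alpha$, let $v$ be caloric in $\cT^\eps_{s,t}(x,N)$, and put
\begin{equation}\label{Iv}
I(v):=\int_s^t\!\!\int_{\R^d}\frac{v(r,z)}{(\eps+|z-\theta^{(\eps)}_{s,r}(x)|)^{d+\alpha}}\dif z\dif r .
\end{equation}
\begin{enumerate}[(i)]
\item We have $v(s,x)\gtrsim I(v)$.
\item If $t-s=\eps^\alpha$, or if $v(t,\cdot)=0$ on $B(\theta^{(\eps)}_{s,t}(x),N\eps)$, then $v(s,x)\lesssim I(v)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By scaling we take $s=0$ and $\eps=1$. Write $\gamma(r):=\theta^{(1)}_{0,r}(x)$, and let $i(r)$ be the inner integral in \eqref{Iv}, which is continuous in $r$. The constant $N\ge L$ is fixed in Step 2.

{\it (Step 1).} We prove (i). Let $J(y,z):=w(y-z)/(2\kappa_1)\le K/2$ and $c_1:=\int J\dif z$. The operator $\sL'_r:=\sL_r-J+c_1$ has smooth coefficients $(b,K-J)$ and satisfies \eqref{HK} with $2\kappa_1$. Let $h_{r'}$ be its barriers, with $\delta=1$ and $\xi=\gamma$. There is $c_0=c_0(\Theta)>0$ such that $Jv(r,y)\ge c_0i(r)$ for $|y-\gamma(r)|\le L$. Define
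$$
\underline v(r,y):=c_0\int_r^t\e^{-c_1(r'-r)}\,i(r')\big(h_{r'}(r,y)-\eta_0\big)\dif r' .
$$
For $|y-\gamma(r)|<L$ we have
$$
(\p_r+\sL_r-J)(\underline v-v)=-c_0i(r)\big(h_r(r,y)-\eta_0\big)+Jv\ge0 .
$$
If $r=t$ or $|y-\gamma(r)|\ge L$, then $\underline v\le0\le v$. Lemma \ref{maxp} with $R'=\infty$ gives
$$
v(0,x)\ge\underline v(0,x)\ge c_0\e^{-c_1}(1-2\eta_0)I(v).
$$

{\it (Step 2).} Let $\delta_k:=(1-2^{-\alpha})^{1/\alpha}2^{-k}$ for $k\ge0$, so that $\sum_{k\ge j}\delta_k^\alpha=2^{-j\alpha}$. By a \emph{chain} we mean a sequence $(r_k,x_k)$ starting at $(0,x)$ such that $(r_{k+1},x_{k+1})$ belongs to
$$
\cT_k:=\big\{r_k\le r\le(r_k+\delta_k^\alpha)\wedge t,\ |y-\xi_k(r)|\le2L\delta_k\big\},\qquad\xi_k(r):=\theta^{(\delta_k)}_{r_k,r}(x_k).
$$
We claim that there is $N=N(\Theta)\ge L$ such that, for every chain and every $n$,
\begin{equation}\label{inside}
\cT_n\subset\{(r,y):|y-\gamma(r)|<N\}.
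\end{equation}
Let $(r,y)\in\cT_n$. Put $I_k:=[r_k,r_{k+1}]$ for $k<n$ and $I_n:=[r_n,r]$. The point $(r,y)$ is reached by following $\xi_k$ on each $I_k$ and jumping by at most $2L\delta_k$ at the end of $I_k$. Comparing this path with $\gamma$ by Gronwall's inequality,
$$
|y-\gamma(r)|\le\e^{\kappa_0}\sum_{k\le n}\Big(2L\delta_k+\int_{I_k}\|b_{\delta_k}-b_1\|_\infty\Big).
$$
By \eqref{b1} and telescoping, $\|b_{\delta_k}-b_1\|_\infty\lesssim\sum_{j\le k}2^{-j}\lambda_{\delta_j}$. The set $I_j\cup\dots\cup I_n$ is an interval of length at most $2^{-j\alpha}$, so by \eqref{b2} the integral of $\lambda_{\delta_j}$ over it is $\lesssim1$. Exchanging the sums in $j$ and $k$ proves \eqref{inside}.

{\it (Step 3).} Under the assumptions of (ii), we show that along every chain
\begin{equation}\label{onestep}
v(r_k,x_k)\le2\eta_0\max_{\cT_k}v+C\delta_k^{-d-\alpha}I(v).
\end{equation}
If $t=1$, then $r_k+\delta_k^\alpha<t$ for all $k$. So $r_k+\delta_k^\alpha>t$ can occur only when $v(t,\cdot)$ vanishes on $B(\gamma(t),N)$. In particular \eqref{onestep} is trivial if $r_k=t$, and we assume $r_k<t$.

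Write $\delta=\delta_k$, $\xi=\xi_k$ and $m=\max_{\cT_k}v$, and now take $J:=K\mathbf 1_{|y-z|>L\delta}$. If $|y-\gamma(r)|<N$ and $|y-z|>L\delta$, then $1+|z-\gamma(r)|\le(N+2)\delta^{-1}|y-z|$. By \eqref{inside}, on $\cT_k$ we therefore have
$$
J_rv\le j(r):=C\delta^{-d-\alpha}i(r).
$$
Let $r_k<r'\le(r_k+\delta^\alpha)\wedge t$, and let $B$ be the closed ball of centre $\xi(r')$ and radius $L\delta$. Take $g\in C_c^\infty$ with $g\ge v(r',\cdot)\mathbf 1_B$. With the barrier of $\sL$ along $\xi$, set
$$
W(r,y):=v(r,y)-P_{r,r'}g(y)-2m\big(1-h_{r'}(r,y)\big)-\int_r^{r'}j .
$$
The functions $P_{r,r'}g$ and $1-h_{r'}$ are nonnegative and solve the backward equation. Hence, for $r<r'$ and $|y-\xi(r)|<L\delta$,
$$
(\p_r+\sL_r-J_r)W\ge-J_rv+j\ge0 .
$$
We have $W\le0$ on $\{r'\}\times B$. We also have $W\le0$ for $L\delta\le|y-\xi(r)|\le2L\delta$, because there $v\le m$ and $2(1-h_{r'})\ge1$. Lemma \ref{maxp} gives $W(r_k,x_k)\le0$. Using Lemma \ref{basic}(iii) and minimizing $\|g\|_1$, we obtain
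$$
v(r_k,x_k)\le C(r'-r_k)^{-d/\alpha}\int_Bv(r',z)\dif z+2\eta_0m+C\delta^{-d-\alpha}I(v).
$$
If $r_k+\delta^\alpha\le t$, we bound the integral by $Ci(r')$ and average over $r'\in[r_k+\delta^\alpha/2,r_k+\delta^\alpha]$. Otherwise we take $r'=t$, and the integral vanishes. This proves \eqref{onestep}.

{\it (Step 4).} Choose $(r_{k+1},x_{k+1})$ to be a maximum point of $v$ on $\cT_k$. Since $2\eta_0=2^{-d-\alpha-1}$, iterating \eqref{onestep} gives
$$
v(0,x)\le(2\eta_0)^n\|v\|_\infty+C\sum_{k<n}2^{-k}I(v).
$$
Letting $n\to\infty$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Harnack}]
We take $s=0$ and $\eps=1$, and write $\gamma(r)=\theta^{(1)}_{0,r}(x)$. We apply Theorem \ref{mean}(ii) at $(r_2,x_2)$ with scale $1$ on $[r_2,r_2+1]$, and Theorem \ref{mean}(i) at $(r_1,x_1)$ with scale $2^{1/\alpha}$ on $[r_1,2]$. By Lemma \ref{flow}(ii), the two trajectories involved stay within distance $C(\Theta)$ of $\gamma$. Thus both tubes lie in $\cT^1_{0,2}(x,N_0)$ if $N_0$ is large, and
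$$
v(r_2,x_2)\lesssim\int_{r_1}^2\!\int_{\R^d}v(r,z)\,w(z-\gamma(r))\dif z\dif r\lesssim v(r_1,x_1).\qedhere
$$
\end{proof}

\subsection{Two-sided and H\"older estimates}

\begin{theorem}\label{apriori}
For smooth coefficients, there is a function $p$ satisfying \eqref{TW} and \eqref{Hol} such that $P_{s,t}(x,\mathrm dy)=p(s,x,t,y)\dif y$ and $U_{s,t}(y,\mathrm dx)=p(s,x,t,y)\dif x$.
\end{theorem}

\begin{proof}
In the first two steps we take $s=0$ and $t=1$. We write $\gamma(r)=\theta^{(1)}_{0,r}(x)$ and $v(r,\cdot)=P_{r,1}g$, where $0\le g\in C_c^\infty$.

{\it (Step 1).} By Theorem \ref{mean}(i) and duality,
$$
P_{0,1}g(x)\gtrsim\int_0^1\big\<U_{r,1}[w(\cdot-\gamma(r))],g\big\>\dif r .
$$
By Theorem \ref{tube}, $U_{r,1}(y,\cdot)$ gives mass at least $\frac12$ to a ball of radius $C(\Theta)$ about $\theta^{(1)}_{1,r}(y)$. With Lemma \ref{flow}(i), this yields
$$
U_{r,1}[w(\cdot-\gamma(r))](y)\gtrsim w\big(\theta^{(1)}_{1,r}(y)-\gamma(r)\big)\gtrsim w(y-\gamma(1)).
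$$
Hence $P_{0,1}(x,\mathrm dy)\gtrsim w(y-\gamma(1))\dif y$.

{\it (Step 2).} For the upper bound we apply the mean value inequality at the scale of the distance, a standard device (compare \cite{BBK}). Suppose that $g$ is supported in $B(y,1)$, and let $R:=|y-\gamma(1)|$. By Lemma \ref{flow}(ii), there is $C_4=C_4(\Theta)$ such that $|\theta^{(\eps)}_{0,1}(x)-\gamma(1)|\le C_4\eps$ for all $\eps\ge1$. Put $\eps:=R/(N+C_4+1)$.

If $\eps\ge1$, then $g$ vanishes on $B(\theta^{(\eps)}_{0,1}(x),N\eps)$, and Theorem \ref{mean}(ii) gives
$$
P_{0,1}g(x)\lesssim\eps^{-d-\alpha}\int_0^1\|P_{r,1}g\|_1\dif r\lesssim R^{-d-\alpha}\|g\|_1 .
$$
If $\eps<1$, we use $P_{0,1}g\lesssim\|g\|_1$. Hence $P_{0,1}(x,\mathrm dy)\lesssim w(y-\gamma(1))\dif y$. After scaling, for every $s<t$ and every $x$, the measure $P_{s,t}(x,\cdot)$ has a density comparable to the right-hand side of \eqref{TW}.

{\it (Step 3).} We deduce H\"older continuity by the classical overlap argument. Let $g\in\sD$, $v(r,\cdot)=P_{r,t}g$ and $\mu\in(0,\alpha/2]$. The quantity
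$$
H:=\sup_{s\le r<t}\ \sup_{x\ne x'}\ (t-r)^{\mu/\alpha}\frac{|v(r,x)-v(r,x')|}{|x-x'|^\mu}
$$
is finite, because $v$ has bounded gradient. Let $h:=|x-x'|$. If $h^\alpha>(t-r)/2$, the expression under the suprema is at most $4\|g\|_\infty$.

Otherwise, let $r':=r+h^\alpha$ and $\pi:=P_{r,r'}(x,\cdot)$. By Steps 1 and 2 and Lemma \ref{flow}(i), there is $c=c(\Theta)\in(0,\frac12]$ such that $P_{r,r'}(x',\cdot)=c\pi+(1-c)\pi'$ for a probability measure $\pi'\le2P_{r,r'}(x',\cdot)$. The upper bound gives $\iint|z-z'|^{\alpha/2}\pi(\mathrm dz)\pi'(\mathrm dz')\le(Ch)^{\alpha/2}$. By Jensen's inequality,
\begin{align*}
|v(r,x)-v(r,x')|&\le(1-c)\iint|v(r',z)-v(r',z')|\,\pi(\mathrm dz)\pi'(\mathrm dz')\\
&\le(1-c)\,2^{\mu/\alpha}(t-r)^{-\mu/\alpha}H\,(Ch)^\mu .
\end{align*}
Choose $\mu=\mu(\Theta)$ with $(1-c)2^{\mu/\alpha}C^\mu<1$. Then $H\le4\|g\|_\infty$.

Splitting $[s,t]$ at its midpoint and using Lemma \ref{basic}(iii), we see that the $\mu$-H\"older seminorm of $P_{s,t}g$ is $\lesssim(t-s)^{-(d+\mu)/\alpha}\|g\|_1$. By time reversal the same holds for the adjoint $U_{s,t}$. Their common integral kernel, which belongs to $L^\infty(\R^{2d})$, therefore has a version satisfying \eqref{Hol}. By continuity, this version represents $P_{s,t}(x,\cdot)$ and $U_{s,t}(y,\cdot)$ at all points, and it satisfies \eqref{TW} everywhere.
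\end{proof}

\section{Proof of Theorem \ref{Main}}\label{S5}

We now assume only \eqref{HK} and \eqref{Hb}.

\subsection{Uniqueness}
A solution $u$ belongs to $\sX$ and satisfies \eqref{transp} with $F=\cL_tu\in L^2_tH^{-\alpha/2}$. Lemma \ref{flux} with $\eta=1$ gives
$$
\Big|\big[\<u,u_\eps\>\big]_{t_1}^{t_2}+2\int_{t_1}^{t_2}\cE_t(u,u_\eps)\dif t\Big|\lesssim\sup_{\sigma\le\eps}Z_\sigma(u).
$$
Letting $\eps\to0$ and using \eqref{noflux}, we obtain \eqref{EE}. The difference of two solutions is a solution, so uniqueness follows.

\subsection{Construction of the kernel}
Let $\omega_n$ be a standard mollifier in time, and let $b^n:=\omega_n*b_{1/n}$. Let $\kappa^n$ be a mollification of $|x-y|^{d+\alpha}K$ in $(t,x,y)$ which is symmetric in $(x,y)$, and put
$$
K^n:=\Big(\chi(n(x-y))+\big(1-\chi(n(x-y))\big)\kappa^n\Big)|x-y|^{-d-\alpha}.
$$
We mark the objects associated with $(b^n,K^n)$ by the index $n$. These coefficients are smooth. Since $\lambda^n_\eps\le\omega_n*\lambda_\eps$, they satisfy \eqref{HK} and \eqref{Hb} with the same $\Theta$. Moreover $K^n\to K$ almost everywhere, and for each $\eps>0$,
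\begin{equation}\label{bn}
\|b^n_\eps-\omega_n*b_\eps\|_\infty\lesssim n^{-1}\,\omega_n*\lambda_\eps .
\end{equation}
Thus $b^n_\eps\to b_\eps$ in $L^1_{\rm loc}(\R;C(\overline B_R))$ for every $R$. By Gronwall's inequality, $\theta^{n,(\eps)}_{s,t}(x)\to\theta^{(\eps)}_{s,t}(x)$ locally uniformly in $(s,t,x)$. By Lemma \ref{flow}(ii), for $|t-s|\le\eps^\alpha$,
\begin{equation}\label{mod}
|\theta^n_{s,t}(x)-x|\le C\eps+|\theta^{n,(\eps)}_{s,t}(x)-x| .
\end{equation}
Hence the left-hand side is locally bounded uniformly in $n$. It also tends to zero with $|t-s|$, uniformly in $n$ and locally uniformly in $(s,x)$.

The kernels $p^n$ of Theorem \ref{apriori} satisfy \eqref{TW}, with the flow $\theta^n$, and \eqref{Hol}. For $s<t<t'$, the Chapman--Kolmogorov equation and these two bounds give
\begin{align*}
|p^n(s,x,t',y)-p^n(s,x,t,y)|&\le\int|p^n(s,x,t,z)-p^n(s,x,t,y)|\,p^n(t,z,t',y)\dif z\\
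&\lesssim(t-s)^{-\frac{d+\mu}\alpha}\big((t'-t)^{1/\alpha}+|\theta^n_{t',t}(y)-y|\big)^\mu .
\end{align*}
The variable $s$ is treated in the same way. By \eqref{mod} and the Arzel\`a--Ascoli theorem, a subsequence of $p^n$ converges locally uniformly on $\{s<t\}$ to a continuous function $p$, which satisfies \eqref{TW} and \eqref{Hol}. By the upper bound and dominated convergence, $p$ has integral one in $x$ and in $y$, and it satisfies the Chapman--Kolmogorov equation.

\subsection{The limit solves the equation}
First let $f\in C_c^\infty$, and on $[s,T]$ set
$$
u^n(t):=U^n_{s,t}f,\qquad u(t,y):=\int f(x)p(s,x,t,y)\dif x,\qquad u(s):=f.
$$
By \eqref{TW} and \eqref{mod}, the functions $|u^n|$ are bounded by a fixed multiple of $w$, and $u(t,y)\to f(y)$ as $t\downarrow s$. So $u\in C([s,T];L^2)$, and for every $t$ we have $u^n(t)\to u(t)$ pointwise and in $L^2$. Fatou's lemma and \eqref{EE} for $u^n$ give
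\begin{equation}\label{EI}
\|u(t_2)\|_2^2+2\int_{t_1}^{t_2}\cE_t(u,u)\dif t\le\|u(t_1)\|_2^2,\qquad s\le t_1<t_2\le T .
\end{equation}

The function $u^n$ satisfies \eqref{ee} with $e_\eps=2|\cE^n_t(u^n,u^n-u^n_\eps)|\lesssim\cE^n_t(u^n,u^n)$. Proposition \ref{cascade} and \eqref{N2} therefore give $\sup_\eps Z^n_\eps(u^n)\lesssim\|f\|_2^2$. For each $\sigma>0$, \eqref{bn} and Lebesgue's differentiation theorem show that $b^n_\sigma(t,x)\to b_\sigma(t,x)$ for almost every $t$ and all rational $x$. Hence $\lambda_\sigma(t)\le\liminf_n\lambda^n_\sigma(t)$ for almost every $t$, and Fatou's lemma gives
\begin{equation}\label{Xb}
\|u\|_\sX\lesssim\|f\|_2 .
\end{equation}

By \eqref{Rdelta}, for $\delta\le1$ and uniformly in $n$,
$$
\<u^n(t)-f,\varphi\>+\int_s^t\cE^n_r(u^n,\varphi)\dif r=\int_s^t\<b^n_\delta,u^n\nabla\varphi\>\dif r+O(\delta^{1-\alpha/2}).
$$
We have $u^n\to u$ weakly in $L^2_tH^{\alpha/2}$, and $K^n/K\to1$ boundedly almost everywhere. By \eqref{bn}, also $b^n_\delta\cdot\nabla\varphi\to b_\delta\cdot\nabla\varphi$ in $L^1_tL^2$. Letting $n\to\infty$ and then $\delta\to0$, we obtain \eqref{weak}.

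It remains to check \eqref{noflux}. By \eqref{EI}, $u$ satisfies \eqref{ee} with $e_\eps=2|\cE_t(u,u-u_\eps)|$. Since $u\in L^2_tH^{\alpha/2}$ and $\alpha<2$, formula \eqref{N1} and dominated convergence show that the bracket in \eqref{casc} tends to zero with $\eps$. Consequently
$$
\limsup_{\eps\to0}Z_\eps(u)\le\frac12\limsup_{\eps\to0}Z_\eps(u).
$$
The upper limit is finite by \eqref{Xb}, so it is zero. Thus $u$ is a solution.

For general $f\in L^2$ we approximate by functions in $C_c^\infty$. By \eqref{EI} and \eqref{Xb}, the corresponding solutions converge in $\sX\cap L^2_tH^{\alpha/2}$. This convergence preserves \eqref{noflux}, and by \eqref{Rdelta} it preserves \eqref{weak}. The integral representation is also preserved, because $p$ defines a contraction on $L^2$. Theorem \ref{Main} is proved.\qed

\section{Proof of Theorem \ref{Converse}}\label{S6}

Put
$$
A:=\sup_{\eps^\alpha\le T}\eps^\alpha\lambda_\eps<\infty,\qquad B:=\sup_{\eps^\alpha\le T}\eps^{\alpha-1}\|b_\eps\|_\infty\le\infty .
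$$
Since $\nabla b_\eps=\nabla\rho_{\eps/\sqrt2}*b_{\eps/\sqrt2}$, we have $A\le C(d,\alpha)B$.

If (a) holds, we may therefore take $\kappa_0=C(d,\alpha)C_a$. Moreover $|\theta_{s,t}(x)-x|\le C_a(t-s)^{1/\alpha}$, so \eqref{TW} gives (b). Clearly (b) implies (c).

Assume (c). In the rest of the proof, $C$ depends only on $d,\alpha,\kappa_1$ and $C_c$. Note that the constants in Lemma \ref{product} and \eqref{N2} do not involve $\kappa_0$. We claim that for every $\eta>0$ there is $C_\eta$, depending on $\eta$ and on the same parameters, such that
\begin{equation}\label{claim}
\eps^{\alpha-1}|b_\eps(x)|\le C_\eta+\eta A,\qquad\eps^\alpha\le T,\ x\in\R^d .
\end{equation}
This shows first that $B<\infty$, and then, for small $\eta$, that $B\le C$, which is (a).

By scaling and translation, it suffices to prove \eqref{claim} for $\eps=1\le T$ and $x=0$. Choose a unit vector $e$ with $e\cdot b_1(0)=|b_1(0)|$, and let
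$$
f:=(2\rho_1)^{1/2},\qquad\varphi(x):=(e\cdot x)f(x).
$$
Then $f\nabla\varphi=\rho_1e+\nabla((e\cdot x)\rho_1)$. Since $\div b=0$,
\begin{equation}\label{test}
\lim_{\delta\to0}\<b_\delta,f\nabla\varphi\>=|b_1(0)| .
\end{equation}
Let $u$ be the solution with $u(0)=f$, and let $v:=u-f$. The kernel $p$ has integral one in each variable. By \eqref{EE} and (c), for $t\le1$,
\begin{align*}
\|v(t)\|_2^2+2\int_0^t\cE_r(u,u)\dif r&=2\|f\|_2^2-2\<u(t),f\>\\
&=\iint(f(x)-f(y))^2p(0,x,t,y)\dif x\dif y\le Ct .
\end{align*}
With \eqref{N2}, it follows that for $\tau\le1$,
$$
\frac1\tau\int_0^\tau N_\sigma(v)^{1/2}\dif t\le C\big(\tau^{1/2}\wedge\sigma^{\alpha/2}\big).
$$

We now use \eqref{weak} on $[0,\tau]$. Its left-hand side is at most $C\tau^{1/2}$ in absolute value. On the right-hand side we write
$$
\<b_\delta,u\nabla\varphi\>=\<b_\delta,f\nabla\varphi\>+\<b_1,v\nabla\varphi\>+\<b_\delta-b_1,v\nabla\varphi\> .
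$$
For the first term we use \eqref{test}. For the second we use $|b_1(x)|\le|b_1(0)|+A|x|$. For the third we use Lemma \ref{product} and $\lambda_\sigma\le A\sigma^{-\alpha}$. Dividing by $\tau$, we obtain
$$
|b_1(0)|\le C\tau^{-1/2}+C\tau^{1/2}\big(|b_1(0)|+A\big)+CA\int_0^1\sigma^{-\alpha}\big(\tau^{1/2}\wedge\sigma^{\alpha/2}\big)\dif\sigma .
$$
Since $\alpha<2$, the last integral tends to zero with $\tau$. Taking $\tau$ small proves \eqref{claim}, and with it the theorem.\qed

\end{document}
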